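\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tphi}{{\widetilde{\varphi}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Ergodicity of multiplicative statistics\\ without a local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short real-variable proof of Yakubovich's limit shape theorem for
multiplicative measures on integer partitions. An induction over a thin set
of part sizes replaces the local limit theorem. The proof also shows that the
hypothesis which the local limit theorem served to verify can be dropped.
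\end{abstract}

\section*{Introduction}

The rescaled Young diagram of a uniformly chosen partition of a large integer
is, with high probability, close to a fixed curve. Temperley~\cite{T}
predicted this curve in 1952, and Vershik derived it from estimates of Szalay
and Tur\'an~\cite{ST}. Later proofs mostly follow Fristedt~\cite{F}: the
multiplicities of the parts are taken to be independent, and their weighted
sum $N$ is then conditioned to equal~$n$. Vershik~\cite{V} named the measures
admitting this description \textit{multiplicative} and asked which of them
are \textit{ergodic}, that is, have a limit shape.

Yakubovich~\cite{Y} studied this question for generating functions
$\prod_k f(x^k)^{b_k}$ in which $b_1+\dots+b_k$ varies regularly with index
$\beta>0$. His main result \cite[Theorem~9]{Y} gives the limit shape provided
that the probability of the event $N=n$ is at least a negative power of~$n$.
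Most of the work goes into verifying this hypothesis. That is done through a
local limit theorem, proved by estimating a Cauchy integral on four arcs, and
it requires an arithmetic condition on the $b_k$ and, for $\beta\le2$, a
remainder estimate for their partial sums. Local limit theorems are also
central to the work of Erlihson and Granovsky~\cite{EG} on $f(z)=e^z$ and of
Bogachev~\cite{Bo} on $b_k\equiv1$.

It is well understood that less should suffice, since deviations from the
limit shape are exponentially rare before conditioning; see
\cite[Section~4]{Y} and~\cite{DP}. The closest predecessor of this note in
aim is Petrov's paper~\cite{P}, which derives limit shapes for multiplicative
measures from statistical mechanics without complex analysis or Tauberian
theorems. We know it only from its abstract, and we claim no priority for the
idea of an elementary approach.

We prove the theorem of~\cite{Y} without the hypothesis on the event $N=n$,
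and hence without the extra conditions on the $b_k$. The model for the
argument is Euler's product, where any deficit $n-N\ge0$ can be filled with
ones, because all coefficients of $1/(1-x)$ equal~$1$. For a general $f$, such
as $f(z)=1+z$, no finite set of part sizes can do this. We show that there is
always a set of part sizes which carries a vanishing share of the weights
$b_k$ and whose generating function has all its coefficients above a positive
constant. Filling the deficit from this set shows that the probability of
$N=n$ is not exponentially small.

The ingredients have classical sources. Lemma~\ref{lem:chernoff} is the
standard Chernoff argument, in the form used by Ellis~\cite{El}. Splitting
off finitely many part sizes and using approximate monotonicity in $n$ are
familiar from the elementary asymptotics of partition functions; see
Nathanson~\cite{N}, who follows Erd\H{o}s~\cite{Er}. The induction in
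Lemma~\ref{lem:reserve} is a weighted form of the one by which integers are
written as sums of distinct primes using Bertrand's postulate~\cite{R}.
Adjoining one large part to get a lower bound also appears, for a different
range of $f$, in \cite[Proposition~11]{Y}.

Sections~\ref{sec:mult} and~\ref{sec:erg} contain the assumptions and
definitions. Section~\ref{sec:grand} derives all we need about independent
multiplicities from one application of dominated convergence. The new step
and the main result, Theorem~\ref{thm:small}, are in Section~\ref{sec:small}.
Two examples follow in Section~\ref{sec:ex}. No result of~\cite{Y} is used.

\section{Multiplicative families}\label{sec:mult}

Let $\CP(n)$ be the set of partitions of $n$ and $\CP=\bigcup_{n\ge0}\CP(n)$.
Write $R_k(\lambda)$ for the number of parts of $\lambda$ equal to $k$, and
put $N=\sum_k kR_k$. Fix a power series $f(z)=1+gz+\cdots$ with nonnegative
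coefficients and radius of convergence $\rho_1\in(0,\infty]$. Fix also numbers
$b_k\ge0$ such that each series $f(z)^{b_k}=\sum_j g_{k,j}z^j$ has nonnegative
coefficients. Note that $g_{k,0}=1$ and $g_{k,1}=gb_k$. The \textit{weight} of
a partition is $W(\lambda)=\prod_k g_{k,R_k(\lambda)}$, and the partition
function is
\[
F(x)=\prod_{k=1}^\infty f(x^k)^{b_k}=\sum_{n=0}^\infty a_nx^n,
\qquad a_n=\sum_{\lambda\in\CP(n)}W(\lambda).
\]
The \textit{small} and \textit{grand canonical ensembles} are the probability
measures
\[
\mu^{(n)}\{\lambda\}=\frac{W(\lambda)}{a_n}\quad\text{on }\CP(n),\qquad
\mu_x\{\lambda\}=\frac{W(\lambda)x^{N(\lambda)}}{F(x)}\quad\text{on }\CP.
\]
Thus $\mu^{(n)}$ is $\mu_x$ conditioned on $N=n$. Under $\mu_x$ the $R_k$ are
independent, and $\BE_xz^{R_k}=\bigl(f(zx^k)/f(x^k)\bigr)^{b_k}$.

\subsection*{The assumptions of this note}

We work under the following conditions, all taken from~\cite{Y}.
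\begin{itemize}
\item[(A)] $b_1=1$, and $a_n>0$ for every $n\ge0$.
\item[(B)] The function $B(y)=\sum_{k\le y}b_k$ is regularly varying with
index $\beta>0$: $B(vy)/B(y)\to v^\beta$ as $y\to\infty$, for each $v>0$.
\item[(C)] Either $\rho_1>1$, or $\rho_1=1$ and $f$ has a pole at~$1$.
\end{itemize}
The positivity in (A) is part of the definition of a multiplicative family
\cite[Definition~1]{Y}; it says that every $\mu^{(n)}$ exists. In particular
$g=a_1>0$. Since $\log f(z)=O(z)$ near zero and the $b_k$ grow at most
polynomially, $F(x)$ is finite for $0<x<\rho:=\min(\rho_1,1)$.

We use the following textbook facts on regular variation
\cite[\S1.5]{BGT}. First, $B(y')/B(y)\to v^\beta$ if $y\to\infty$ and
$y'/y\to v>0$. Second, $B(y)=y^{\beta+o(1)}$, and Potter's bound holds: there
are $C$ and $y_0$ such that
\begin{equation}\label{eq:potter}
B(vy)\le C\,(v^{\beta/2}+v^{2\beta})\,B(y),\qquad v>0,\quad y\ge y_0.
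\end{equation}
(It is usually stated for $vy\ge y_0$. It extends to all $v>0$ because $B$ is
nondecreasing and vanishes on $[0,1)$.) Third, a regularly varying function
$G$ of index $\gamma>0$ has an asymptotic inverse $H$, regularly varying of
index $1/\gamma$, with $H(G(y))\sim y$.

\section{Ergodicity}\label{sec:erg}

The boundary of the Young diagram of $\lambda$ is
$\varphi_\lambda(t)=\sum_{k>t}R_k(\lambda)$; its integral over $(0,\infty)$ is
$N(\lambda)$. For positive scaling factors $\alpha^{(n)}$ and $\alpha_x$ put
\[
\tphi^{(n)}(t)=\frac{\alpha^{(n)}}{n}\,\varphi_\lambda(\alpha^{(n)}t),\qquad
\tphi_x(t)=\frac{\alpha_x}{\BE_xN}\,\varphi_\lambda(\alpha_xt).
\]

\begin{definition}
The measures $\mu^{(n)}$ are \textit{ergodic} if, for some scaling and some
piecewise continuous $\varphi\ge0$ with $\int_0^\infty\varphi=1$, we have
$\tphi^{(n)}(t)\to\varphi(t)$ in $\mu^{(n)}$-probability at each continuity
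point $t>0$ of $\varphi$. We call $\varphi$ the \textit{limit shape}.
Ergodicity of the measures $\mu_x$ is defined in the same way, with $\tphi_x$
and $x\nearrow\rho$.
\end{definition}

By the union bound this is equivalent to joint convergence at finitely many
points, as required in~\cite{Y}.

The next statement is the negative half of \cite[Theorem~6]{Y}. It is
included for completeness and is not needed later.

\begin{proposition}\label{prop:nonerg}
Assume {\rm(A)} and {\rm(B)}. If $\rho_1<1$ and $f$ has a pole at $\rho_1$,
then the measures $\mu_x$ are not ergodic.
\end{proposition}

\begin{proof}
The factors of $F$ with $k\ge2$ form a power series which converges for
$|x|<\sqrt{\rho_1}$ and is positive at $\rho_1$. So $F$ has a pole at
$\rho=\rho_1$, say of order $m$, and
$\BE_xN=xF'(x)/F(x)\sim m\rho/(\rho-x)$. For $Z=N/\BE_xN$ this gives
\[
\BE_xe^{-Z}=F\bigl(xe^{-1/\BE_xN}\bigr)/F(x)\longrightarrow(1+1/m)^{-m}\ne e^{-1}.
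\]
On the other hand, $Z=\int_0^\infty\tphi_x$ has mean $1$. If the measures were
ergodic, dominated convergence would give
\[
\BE_x|Z-1|=2\,\BE_x(1-Z)_+
\le2\int_0^\infty\BE_x\bigl(\varphi(t)-\tphi_x(t)\bigr)_+dt\longrightarrow0,
\]
and hence $\BE_xe^{-Z}\to e^{-1}$.
\end{proof}

\section{Concentration in the grand canonical ensemble}\label{sec:grand}

From now on we assume (B) and (C). For $0<x<1$ write
\[
s=-\log x,\qquad \alpha=\alpha_x=\frac1{1-x},\qquad L=L(x)=B(\alpha).
\]
Then $s\alpha\ge1$, and $s\alpha\to1$, $L\to\infty$ as $x\nearrow1$. Let
$h=f'/f$, and for $v>0$ put
\[
\psi(v)=\log f(e^{-v}),\qquad w(v)=-\psi'(v)=e^{-v}h(e^{-v}).
\]
By (C) the function $(1-u)h(u)$ is bounded on $[0,1)$, so
\begin{equation}\label{eq:w}
0<w(v)\le\frac{C}{e^v-1}\,.
\end{equation}
Define
\begin{equation}\label{eq:shape}
\Omega=\beta\int_0^\infty v^\beta w(v)\,dv,\qquad
\varphi(t)=\frac\beta\Omega\int_t^\infty v^{\beta-1}w(v)\,dv,\quad t>0.
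\end{equation}
The function $\varphi$ is continuous, and $\int_0^\infty\varphi=1$ by
Tonelli's theorem. Integration by parts and the substitution $u=e^{-v}$ turn
\eqref{eq:shape} into the formulas of~\cite{Y}:
\begin{align*}
\Omega&=\int_0^1\Bigl(|\log u|^{\beta+1}\bigl(h(u)+uh'(u)\bigr)
        -|\log u|^\beta h(u)\Bigr)du,\\
\Omega\,\varphi(t)&=\int_0^{e^{-t}}|\log u|^\beta\bigl(h(u)+uh'(u)\bigr)du
        -t^\beta e^{-t}h(e^{-t}).
\end{align*}

Both means and tail bounds will come from the following standard lemma.

\begin{lemma}\label{lem:chernoff}
Let $X=X_x$ be random variables such that
$L^{-1}\log\BE_xe^{\theta X}\to\Lambda(\theta)$ as $x\nearrow1$, for all
$\theta$ near zero, where $\Lambda$ is finite and has derivative $d$ at zero.
Then $\BE_xX/L\to d$, and for each $\eps>0$ there is $c>0$ such that
$\mu_x\{|X/L-d|>\eps\}\le e^{-cL}$ for $x$ close to~$1$.
\end{lemma}

\begin{proof}
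Choose $\theta>0$ with $\Lambda(\theta)<\theta(d+\eps/2)$. For $x$ close to
$1$ we have $\BE_xe^{\theta X}\le e^{\theta(d+\eps/2)L}$. Jensen's inequality
gives $\BE_xX\le(d+\eps/2)L$, and Markov's inequality gives
$\mu_x\{X>(d+\eps)L\}\le e^{-\theta\eps L/2}$. Now apply the same argument
to~$-X$.
\end{proof}

\begin{lemma}\label{lem:grand}
Assume only {\rm(B)} and {\rm(C)}. As $x\nearrow1$,
\begin{equation}\label{eq:mean}
\log F(x)\sim\Omega L/\beta,\qquad \BE_xN\sim\Omega\,\alpha L.
\end{equation}
For any $t,\eps>0$ there is $c>0$ such that, for $x$ close to $1$,
\begin{align}
\mu_x\{|N/\BE_xN-1|>\eps\}&\le e^{-cL},\label{eq:devN}\\
\mu_x\{|\tphi_x(t)-\varphi(t)|>\eps\}&\le e^{-cL}.\label{eq:devphi}
\end{align}
\end{lemma}

\begin{proof}
Let either $|\theta|<t$ or $t=\theta=0$. Substituting
$\psi(ks-\theta)=\int_{ks}^\infty w(v-\theta)\,dv$ and summing under the
integral sign, we get
\begin{align}
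\frac1L\sum_{k>t\alpha}b_k\psi(ks-\theta)
&=\int_t^\infty\frac{\bigl(B(v/s)-B(t\alpha)\bigr)_+}{B(\alpha)}\,
   w(v-\theta)\,dv\notag\\
&\longrightarrow\int_t^\infty(v^\beta-t^\beta)\,w(v-\theta)\,dv
=\beta\int_t^\infty v^{\beta-1}\psi(v-\theta)\,dv.\label{eq:limit}
\end{align}
The convergence is dominated, by \eqref{eq:potter}, \eqref{eq:w} and
$B(v/s)\le B(v\alpha)$.

The case $t=\theta=0$ is the first relation in \eqref{eq:mean}. Since
$L(x^{1-\theta})/L(x)\to(1-\theta)^{-\beta}$, it implies that for $\theta<1$
\[
\frac{\log\BE_xe^{\theta sN}}{L}=\frac{\log F(x^{1-\theta})-\log F(x)}{L}
\longrightarrow\frac\Omega\beta\bigl((1-\theta)^{-\beta}-1\bigr).
\]
The limit has derivative $\Omega$ at zero. Lemma~\ref{lem:chernoff} with
$X=sN$ gives the second relation in \eqref{eq:mean}, and also \eqref{eq:devN}.

Next take $X=\sum_{k>t\alpha}R_k$ with $t>0$. Independence and
\eqref{eq:limit} show that for $|\theta|<t$
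\begin{align*}
\frac{\log\BE_xe^{\theta X}}{L}
&=\frac1L\sum_{k>t\alpha}b_k\bigl(\psi(ks-\theta)-\psi(ks)\bigr)\\
&\longrightarrow
\beta\int_t^\infty v^{\beta-1}\bigl(\psi(v-\theta)-\psi(v)\bigr)dv.
\end{align*}
By \eqref{eq:w} we may differentiate under the integral sign, and the
derivative at zero is $\Omega\varphi(t)$. By \eqref{eq:mean},
$\tphi_x(t)=(1+o(1))X/(\Omega L)$ with a nonrandom $o(1)$. So
Lemma~\ref{lem:chernoff} gives \eqref{eq:devphi}.
\end{proof}

Inequality \eqref{eq:devphi} contains the positive half of
\cite[Theorem~6]{Y}.

\begin{thm}\label{thm:grand}
Under {\rm(B)} and {\rm(C)} the measures $\mu_x$ are ergodic, with scaling
$\alpha_x=1/(1-x)$ and limit shape \eqref{eq:shape}.
\end{thm}

\section{Passage to the small canonical ensemble}\label{sec:small}

We now assume (A) as well. For a set $S$ of positive integers write
\[
b(S)=\sum_{k\in S}b_k,\qquad
F_S(x)=\prod_{k\in S}f(x^k)^{b_k}=\sum_{m=0}^\infty a^S_mx^m.
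\]
Thus $a_m^S$ is the total weight of the partitions of $m$ with all parts
in~$S$. The following lemma takes the place of the local limit theorem.

\begin{lemma}\label{lem:reserve}
There are a set $S$ and a constant $\kappa>0$ such that
$b(S\cap[1,y])=o(B(y))$ as $y\to\infty$, and $a^S_m\ge\kappa$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Let $q=\sqrt2$, and let $I_j$ be the set of integers in $(q^{j-1},q^j]$.
By~(B), $b(I_j)\sim(1-q^{-\beta})B(q^j)\to\infty$. Choose $j_0\ge1$ with
$b(I_j)\ge1/g$ for all $j\ge j_0$. For these $j$ let $S_j$ be the shortest
initial segment of $I_j$ with $b(S_j)\ge1/g$. Let $S$ consist of all the $S_j$
and all positive integers up to $K=q^{j_0}$.

Condition (B) gives $b_k=B(k)-B(k-1)=o(B(k))$, so
\[
b(S_j)\le1/g+\max_{k\in I_j}b_k=o\bigl(b(I_j)\bigr).
\]
Summing over the blocks we get $b(S\cap[1,q^j])=o(B(q^j))$. The first claim
follows because $B(qy)=O(B(y))$.

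Put $\kappa=\min_{0\le m\le K}a_m$, which is positive by (A). For $m\le K$ we
have $a_m^S=a_m\ge\kappa$. For $m>K$ we use induction. Take $j\ge j_0$ with
$q^j\le m<q^{j+1}$; then every $k\in S_j$ satisfies $m/2<k\le m$. If such a
$k$ is adjoined to a partition of $m-k$, it becomes the unique largest part,
and the weight is multiplied by $g_{k,1}=gb_k$. Different $k$ give different
partitions. Hence
\[
a^S_m\ge\sum_{k\in S_j}gb_k\,a^S_{m-k}\ge\kappa\,g\,b(S_j)\ge\kappa.\qedhere
\]
\end{proof}

The mean $\BE_xN$ is continuous and strictly increasing in $x$, since its
derivative with respect to $\log x$ is the variance of $N$. It tends to $0$ as
$x\searrow0$ and, by \eqref{eq:mean}, to infinity as $x\nearrow1$. So there is
a unique $x_n$ with $\BE_{x_n}N=n$, and $x_n\to1$. Put
$\alpha^{(n)}=1/(1-x_n)$ and $L_n=B(\alpha^{(n)})$. By \eqref{eq:mean},
\begin{equation}\label{eq:scale}
n\sim\Omega\,\alpha^{(n)}L_n.
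\end{equation}
Taking an asymptotic inverse of the function $\Omega yB(y)$, whose index is
$\beta+1$, we find that
\begin{equation}\label{eq:alpha}
\alpha^{(n)}=n^{1/(\beta+1)}/\ell_1(n)
\end{equation}
with a slowly varying $\ell_1$. In particular $L_n=n^{\beta/(\beta+1)+o(1)}$,
so $\log n=o(L_n)$.

\begin{lemma}\label{lem:lower}
As $n\to\infty$, $\;\mu_{x_n}\{N=n\}=e^{-o(L_n)}$.
\end{lemma}

\begin{proof}
Take $S$ and $\kappa$ from Lemma~\ref{lem:reserve}, and put
$N'=\sum_{k\notin S}kR_k$. This variable has the law of $N$ in the ensemble
where the $b_k$ with $k\in S$ are replaced by zeros. The partition function of
that ensemble is $F/F_S$. The partial sums of its exponents are asymptotic to
$B(y)$, so Lemma~\ref{lem:grand} applies to it with the same $\beta$
and~$\Omega$. Comparing \eqref{eq:mean} for the two ensembles gives
\[
\log F_S(x_n)=o(L_n),\qquad \BE_{x_n}N'\sim n.
\]

Fix $\eps\in(0,1)$. By \eqref{eq:devN} for $N'$, and by Markov's inequality
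with $N'\le N$, we have for large $n$
\[
\mu_{x_n}\{N'<(1-\eps)n\}\le e^{-cL_n}=o(1/n),\qquad
\mu_{x_n}\{N'\ge n+1\}\le\frac n{n+1}\,.
\]
Therefore $0\le n-N'\le\eps n$ with probability at least $1/(2n)$.

The variable $N-N'$ is independent of $N'$. It takes each integer value
$m\in[0,\eps n]$ with probability
$a^S_mx_n^m/F_S(x_n)\ge\kappa x_n^{\eps n}/F_S(x_n)$. Hence
\[
\mu_{x_n}\{N=n\}\ge\frac1{2n}\cdot\frac{\kappa\,x_n^{\eps n}}{F_S(x_n)}
=\exp\bigl(-(\eps\Omega+o(1))L_n\bigr),
\]
where we used $-n\log x_n\sim\Omega L_n$, which follows from
\eqref{eq:scale}. Since $\eps$ is arbitrary, the lemma is proved.
\end{proof}

\begin{thm}\label{thm:small}
Under {\rm(A)}, {\rm(B)} and {\rm(C)} the measures $\mu^{(n)}$ are ergodic,
with scaling $\alpha^{(n)}=1/(1-x_n)$, which has the form \eqref{eq:alpha},
and with limit shape \eqref{eq:shape}. More precisely, for any $t,\eps>0$
there is $c>0$ such that, for large~$n$,
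\[
\mu^{(n)}\bigl\{|\tphi^{(n)}(t)-\varphi(t)|>\eps\bigr\}\le e^{-cL_n}.
\]
\end{thm}

\begin{proof}
We have $\tphi^{(n)}=\tphi_{x_n}$ because $\BE_{x_n}N=n$. By
\eqref{eq:devphi} and Lemma~\ref{lem:lower}, the probability in question is at
most
\[
\frac{\mu_{x_n}\{|\tphi_{x_n}(t)-\varphi(t)|>\eps\}}{\mu_{x_n}\{N=n\}}
\le e^{-c'L_n+o(L_n)}
\]
for some $c'>0$.
\end{proof}

\begin{remark}
Theorem~9 of~\cite{Y} asserts ergodicity with the same scaling and limit
shape under (A), (B), (C) and the further hypothesis
$\mu_{x_n}\{N=n\}\ge n^{-\gamma}$ for some $\gamma>0$.
Theorem~\ref{thm:small} therefore contains it, including all the cases where
\cite{Y} obtains that hypothesis from the local limit theorem. We do not
reprove the local limit theorem or the polynomial bound; neither is needed.
\end{remark}

\section{Examples}\label{sec:ex}

In both examples below $\beta=1$, so that $\varphi=\psi/\Omega$. Neither
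satisfies the assumptions of the local limit theorem in~\cite{Y}.

\subsection*{Partitions into primes and ones}
Let $f(z)=1/(1-z)$, and let $b_k=1$ if $k$ is $1$ or a prime and $b_k=0$
otherwise. Then $\mu^{(n)}$ is the uniform measure on partitions of $n$ into
such parts. Here $B(y)\sim y/\log y$, which is not asymptotic to a multiple of
a power of $y$. We have $\Omega=\pi^2/6$, and Theorem~\ref{thm:small} with
\eqref{eq:scale} gives
\[
\alpha^{(n)}\sim\frac{\sqrt{3n\log n}}{\pi},\qquad
\varphi(t)=-\frac6{\pi^2}\log(1-e^{-t}).
\]

\subsection*{A parity obstruction}
Let $f(z)=e^z$ and $b_1=1$, and let $b_k=2$ for even $k$ and $b_k=0$ for odd
$k\ge3$. Then $N$ has the parity of $R_1$, which under $\mu_x$ is a Poisson
variable with mean~$x$. So $\mu_x\{N\text{ is even}\}\to(1+e^{-2})/2\ne1/2$,
and the usual Gaussian local limit theorem is false for $N$. Conditions (A),
(B) and (C) nevertheless hold, with $B(y)\sim y$ and $\Omega=1$. The measures
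$\mu^{(n)}$ are thus ergodic, with $\alpha^{(n)}\sim\sqrt n$ and
$\varphi(t)=e^{-t}$.

\begin{thebibliography}{99}

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels,
\textit{Regular Variation}, Cambridge University Press, 1987.

\bibitem{Bo} L.~V.~Bogachev, Unified derivation of the limit shape for
multiplicative ensembles of random integer partitions with equiweighted parts,
\textit{Random Structures Algorithms} \textbf{47} (2015), 227--266.

\bibitem{DP} S.~DeSalvo and I.~Pak, Limit shapes via bijections,
arXiv:1611.06073.

\bibitem{El} R.~S.~Ellis, Large deviations for a general class of random
vectors, \textit{Ann. Probab.} \textbf{12} (1984), 1--12.

\bibitem{Er} P.~Erd\H{o}s, On an elementary proof of some asymptotic formulas
in the theory of partitions, \textit{Ann. of Math.} \textbf{43} (1942),
437--450.

\bibitem{EG} M.~M.~Erlihson and B.~L.~Granovsky, Limit shapes of Gibbs
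distributions on the set of integer partitions: the expansive case,
arXiv:math/0507343.

\bibitem{F} B.~Fristedt, The structure of random partitions of large integers,
\textit{Trans. Amer. Math. Soc.} \textbf{337} (1993), 703--735.

\bibitem{N} M.~B.~Nathanson, Asymptotic density and the asymptotics of
partition functions, arXiv:math/0002103.

\bibitem{P} F.~Petrov, Two elementary approaches to the limit shapes of Young
diagrams, \textit{Zap. Nauchn. Sem. POMI} \textbf{370} (2009), 111--131;
English transl., \textit{J. Math. Sci.} \textbf{166} (2010), 63--74.

\bibitem{R} H.-E.~Richert, \"Uber Zerf\"allungen in ungleiche Primzahlen,
\textit{Math. Z.} \textbf{52} (1949), 342--343.

\bibitem{ST} M.~Szalay and P.~Tur\'an, On some problems of the statistical
theory of partitions with application to characters of the symmetric group.~I,
\textit{Acta Math. Acad. Sci. Hungar.} \textbf{29} (1977), 361--379.

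\bibitem{T} H.~N.~V.~Temperley, Statistical mechanics and the partition of
numbers.~II. The form of crystal surfaces, \textit{Proc. Cambridge Philos.
Soc.} \textbf{48} (1952), 683--697.

\bibitem{V} A.~M.~Vershik, Statistical mechanics of combinatorial partitions,
and their limit shapes, \textit{Funct. Anal. Appl.} \textbf{30} (1996),
90--105.

\bibitem{Y} Yu.~Yakubovich, Ergodicity of multiplicative statistics,
arXiv:0901.4655 (2009); \textit{J. Combin. Theory Ser.~A} \textbf{119} (2012),
1250--1279. Our references and comparisons are to the 2009 preprint.

\end{thebibliography}

\end{document}
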